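\documentclass[fleqn,a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill$\square$}
\newenvironment{proof}{\noindent {\bf Proof $\;$}}{\par\medskip}

\begin{document}

\title{A Short Proof that the Sorting Buffer Problem is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the offline sorting buffer problem, a known sequence of colored
  items passes through a buffer of bounded size on its way to a server.
  Items may leave the buffer in any order, and the task is to make the
  server switch colors as rarely as possible. Chan, Megow, Sitters, and
  van Stee proved that this problem is strongly NP-hard, starting from
  3-Partition.

  We give a simpler proof, directly from 3-SAT. It uses one color per
  literal and a single additional color, and its analysis rests on one
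  inequality for the contents of the buffer. The same inequality proves
  hardness for any fixed number of servers.
\end{abstract}

\section{Introduction}

An instance of the {\em sorting buffer} problem consists of a
sequence~$\sigma$ of~$n$ colored items and a buffer size~$k$. A schedule
is made of three kinds of moves. The next item of~$\sigma$ may
\emph{enter} the buffer, if the buffer holds fewer than~$k$ items. An
item in the buffer may be \emph{served}, and thereby removed, if it has
the current color of the server. Finally, the server may \emph{switch}
to another color. The server starts without a color, every item has to
be served, and the cost of the schedule is the number of switches. A
typical application is a paint shop, in which every switch means
cleaning the equipment.

Some authors, including Chan et al.~\cite{CMSS}, admit only \emph{lazy}
schedules, which refill the buffer at once and keep a color as long as
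it is present in the buffer. It is well known that this does not change
the optimal cost~\cite{RSW}.\footnote{For completeness: given a schedule
  that switches to $c_1,\dots,c_r$ in this order, choose the same colors
  lazily, skipping a choice if the color is absent from the buffer.
  Let~$L_j$ be the set of items served lazily by the first~$j$ choices.
  Suppose that, for some~$j$, the given schedule serves an item
  outside~$L_j$ while using its $j$th color, and take the first such
  event. All items served earlier lie in~$L_j$, so this item is among
  the first~$k$ items of~$\sigma$ outside~$L_j$. It has color~$c_j$ and
  is left in the lazy buffer after the $j$th choice, a contradiction.
  Hence~$L_r$ contains all items.}

\subsection{Previous work}

R\"acke, Sohler, and Westermann~\cite{RSW} introduced the problem, now
also called {\em reordering buffer management}, in the online setting.
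For the offline setting, Avigdor-Elgrabli and Rabani~\cite{AR} found a
constant factor approximation algorithm.

We know of two proofs of NP-hardness, which were found independently.
Asahiro, Kawahara, and Miyano~\cite{AKM} start from Vertex Cover; see
the account in~\cite{FK}. Chan, Megow, Sitters, and van
Stee~\cite{CMSS}, who describe that proof as very long, start from
3-Partition. Theirs is the simplest proof we are aware of, and the
closest to ours. It encodes every number at two scales and combines four
kinds of subsequences, one of which introduces many auxiliary colors in
order to measure the free space in the buffer. The analysis puts an
optimal schedule into a normal form, derives lower bounds on a chain of
partial sums at the large scale, and then shows at the small scale that
all these bounds are tight. The strong NP-hardness of 3-Partition is in
turn obtained from 3-SAT by way of 3-Dimensional Matching and
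4-Partition~\cite{GJ}.

\subsection{Our results}

We prove strong NP-hardness by a direct reduction from 3-SAT. No numbers
are encoded, there is only one auxiliary color, and the schedule needs
no normal form.

The idea is to present all literals again and again, to a buffer that
has room for half of them. In each phase, at least half of the literals
must then be served. If exactly half are served, then no literal can be
held for two phases in a row, since it would take up twice the space.
Thus a cheapest conceivable schedule \emph{alternates} between one set
of literals and its complement. This carries a truth assignment through
the entire sequence. A clause is tested by adding its three literals as
extra items, with spare room for only two.

Several ingredients are borrowed. From~\cite{CMSS} we take the use
of~$k$ items of one color as a separator, and the use of a final block
together with a budget that allows no spare switch. The view of the
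memory as equal slots plus a small remainder, which decides whether a
constraint is met, appears in the hardness proof of Folwarczn\'y and
Sgall~\cite{FS} for general caching. The trivial clauses added at the
start of our proof come from the standard reduction of SAT to Hitting
Set.

\paragraph{Organization.} Section~\ref{sec:np} contains the proof,
followed by its adaptation to several servers. Section~\ref{sec:open}
mentions two questions that it leaves open.

\section{Complexity}
\label{sec:np}

\begin{theorem}[Chan et al.~\cite{CMSS}]\label{thm:main}
  Finding a schedule of minimum cost for a sorting buffer is strongly
  NP-hard.
\end{theorem}
\begin{proof}
  The NP-complete problem 3-SAT~\cite{GJ} asks whether given clauses of
  three literals each, over variables $x_1,\dots,x_q$, can be satisfied
  simultaneously. To such a formula we add the trivial clause
  $(x_i\vee x_i\vee \bar x_i)$ for each~$i$, which does not affect
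  satisfiability. Let $D_1,\dots,D_p$ be the resulting list of clauses.

  The colors are the~$2q$ literals and one more color~$0$. The buffer
  size is~$k=3q+3$, and the sequence is
  \[
    \sigma=\alpha_1\,\delta\ \alpha_2\,\delta\ \dots\
    \alpha_{2p}\,\delta\ \alpha_{2p+1}.
  \]
  Writing~$c^r$ for~$r$ consecutive items of color~$c$, its parts are as
  follows.
  \begin{itemize}
  \item $\delta=0^k$.
  \item For odd~$t$, we let
    $\alpha_t=x_1^3\,\bar x_1^3\ x_2^3\,\bar x_2^3\ \dots\
    x_q^3\,\bar x_q^3$.
  \item For~$t=2j$, we let~$\alpha_t$ be the same sequence with three
    \emph{extra} items, whose colors are the three literals of~$D_j$
    (with multiplicity). Each is inserted next to the items of its own
    color.
  \end{itemize}
  We claim that~$\sigma$ can be served at cost at most
  \[
    B=2p(q+1)+2q
  \]
  if and only if the formula is satisfiable. Since~$k$, $B$, and the
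  length of~$\sigma$ are all~$O(pq)$, this proves the theorem.

  \medskip

  Fix a schedule of cost at most~$B$. Let~$\tau_0$ be its start. For
  $1\le t\le 2p$, let~$\tau_t$ be the moment just after it first serves
  an item of the $t$th copy of~$\delta$. By then, all of~$\alpha_t$ has
  entered the buffer. No item of~$\alpha_{t+1}$ has entered, because it
  would not have fit next to the~$k$ items of this copy. So~$\alpha_t$
  enters entirely between~$\tau_{t-1}$ and~$\tau_t$, a period that we
  call \emph{phase}~$t$.

  Let~$H_t$ be the set of literals of which no item is served in
  phase~$t$, and put~$H_0=\emptyset$. Let~$e_t$ be the number of extra
  items of~$\alpha_t$ with a color in~$H_t$.

  \begin{lemma}\label{lem:space}
    For $1\le t\le 2p$,
    \begin{equation}\label{eq:space}
      3\,|H_t|+3\,|H_{t-1}\cap H_t|+e_t\ \le\ 3q+2.
    \end{equation}
  \end{lemma}
  \begin{proof}
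    At time~$\tau_t$, the buffer still holds all items of~$\alpha_t$
    with a color in~$H_t$, and all items of~$\alpha_{t-1}$ with a color
    in~$H_{t-1}\cap H_t$. As an item has just left, it holds at
    most~$k-1=3q+2$ items. \qed
  \end{proof}

  \begin{lemma}\label{lem:half}
    For $1\le t\le 2p$, we have $|H_t|=q$.
  \end{lemma}
  \begin{proof}
    By~\eqref{eq:space}, $|H_t|\le q$. Phase~$t$ starts with color~$0$
    or with no color, so it contains at least $2q-|H_t|\ge q$ switches
    to literals, followed by a switch to~$0$. After~$\tau_{2p}$,
    serving~$\alpha_{2p+1}$ takes at least~$2q$ more switches. These
    lower bounds already add up to~$2p(q+1)+2q=B$, so none of them can
    be exceeded. \qed
  \end{proof}

  Substituting $|H_t|=q$ in~\eqref{eq:space} gives
  $H_{t-1}\cap H_t=\emptyset$ and $e_t\le 2$. Disjoint sets of~$q$
  literals are complements of each other, so $H_2=H_4=\dots=H_{2p}$.
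  Let~$T$ consist of the~$q$ literals outside this set.
  Since~$e_{2j}\le 2$, every clause~$D_j$ has a literal in~$T$. By the
  trivial clauses, $T$ contains at least one literal of each variable,
  and hence exactly one. Setting the literals of~$T$ to true satisfies
  the formula.

  \medskip

  Conversely, suppose that a satisfying assignment is given. Let~$S_t$
  be the set of true literals for even~$t$, and the set of false
  literals for odd~$t$. For $t=1,\dots,2p$, process~$\alpha_t\,\delta$
  with~$q+1$ switches as follows.
  \begin{enumerate}
  \item[(i)] For $i=1,\dots,q$, switch to the literal of~$x_i$ that lies
    in~$S_t$, and serve its waiting items. Then let the items
    of~$\alpha_t$ with colors~$x_i$ and~$\bar x_i$ enter. Those of the
    current color are served on arrival, and the others wait.
  \item[(ii)] Switch to~$0$ and serve the items of~$\delta$ on arrival.
  \end{enumerate}
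  At the end, switch to $x_1,\bar x_1,\dots,x_q,\bar x_q$ in turn, each
  time serving the waiting items of that color and then, on arrival,
  those of~$\alpha_{2p+1}$. The total cost is~$B$.

  It remains to check the capacity. Because the sets~$S_t$ alternate,
  the waiting items of a variable from~$\alpha_{t-1}$ are served before
  any of its items from~$\alpha_t$ enters ($2\le t\le 2p$). Apart from
  extra items, at most three items per variable are therefore waiting at
  any time. The waiting extra items all come from one clause, since only
  every second~$\alpha_t$ has extra items. Their colors are false
  literals, so there are at most two of them. Altogether at
  most~$3q+2=k-1$ items wait, which leaves one place for the items that
  are served on arrival. \qed
\end{proof}

Chan et al.\ also treat the case of~$m$ servers that share the buffer.
Here an item can be served whenever some server has its color, and every
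switch of a server costs one. They use induction on~$m$ and an exchange
argument. With the reduction above, it is enough to lengthen the
separator.

\begin{theorem}[Chan et al.~\cite{CMSS}]\label{thm:servers}
  For every fixed~$m\ge 1$, the problem with~$m$ servers is strongly
  NP-hard.
\end{theorem}
\begin{proof}
  Set $B=2p(q+m)+2q$, and replace the $t$th copy of~$\delta$ by~$B+1$
  repetitions of $z_{t,1}^k\dots z_{t,m}^k$, where the~$z_{t,i}$
  are~$2pm$ new colors. A satisfying assignment gives cost~$B$ as
  before: one server handles the literals, and in step~(ii) the~$m$
  servers switch to $z_{t,1},\dots,z_{t,m}$.

  Now fix a schedule of cost at most~$B$. Each repetition in the $t$th
  separator defines a time interval, from the entry of its first item to
  the entry of the first item after it. One of these~$B+1$ intervals
  contains no switch. Each color~$z_{t,i}$ is served in this interval,
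  since a block of~$k$ items cannot stay in the buffer while the next
  item enters. So the servers have the colors $z_{t,1},\dots,z_{t,m}$
  throughout it. Let~$\tau_t$ be a moment in this interval just after an
  item is served.

  With these phases, Lemma~\ref{lem:space} holds with the same proof. No
  server has the color of a literal at any~$\tau_t$. Hence there are at
  least $2q-|H_t|\ge q$ switches to literals in phase~$t$, and at
  least~$2q$ after~$\tau_{2p}$. The new colors take at least~$2pm$
  further switches. These bounds add up to~$B$, so $|H_t|=q$ for
  $1\le t\le 2p$, and we obtain a satisfying assignment as above. \qed
\end{proof}

\section{Open problems}
\label{sec:open}

Our analysis only separates cost~$B$ from cost~$B+1$, so it does not
answer the question of Chan et al.\ whether the problem is APX-hard.

In the reduction, both the buffer size and the number of colors grow
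linearly with the number of variables. It therefore also leaves open
whether the problem is fixed-parameter tractable in either one of these
two parameters.

\end{document}
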